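\documentclass[a4paper,envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumerate,thmtools,thm-restate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sys}{\mathcal{S}}
\newcommand{\ring}{\mathcal{O}}
\newcommand{\scl}{\mathrm{sc}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\id}{\mathrm{id}}

\title{Ambient Lipschitz Equivalence of Self-similar Cantor Sets on the Line is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of classifying self-similar Cantor sets up to bi-Lipschitz
homeomorphisms of the real line, which goes back to Cooper and Pignataro (1988).
We show that the problem is decidable for all strongly separated self-similar
sets with algebraic parameters. There is no restriction on the number of maps,
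on their orientations, or on the relations among their contraction ratios.
We represent equivalences by finite-state transducers with a bounded buffer, for
which the Lipschitz property is a condition on cycles. We then compute a bound
on the number of states that such a transducer needs. The bound exists unless
both sets belong to an \emph{arithmetic} class associated with Pisot numbers.
We show that membership in this class is decidable, and we classify its members
by finite unions of cosets of fractional ideals.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic question about two fractal subsets of the line is whether they have the
same shape. Topology does not distinguish Cantor sets, since any one of them is
carried to any other by a homeomorphism of $\R$. The question becomes meaningful
when the homeomorphism and its inverse are required to be Lipschitz. If such a
map exists, we call the two sets \emph{ambiently equivalent}.

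Cooper and Pignataro \cite{CP88} began the classification of self-similar Cantor
sets under these maps and found invariants finer than Hausdorff dimension. Most
later work follows Falconer and Marsh \cite{FM92} in allowing arbitrary
bi-Lipschitz bijections between the two sets, which need not respect the order
of the line. For that relation, published criteria cover special families of
contraction ratios \cite{RRW12,XX13,RZ14}, and Rao, Ruan and Wang \cite{RRW13}
have asked for a general algorithm. To our knowledge, neither a complete
effective criterion nor an algorithm has been given for the original, ambient
problem.

In this paper, we give an algorithm for the ambient problem. To see how it
differs from the unordered one, consider the attractors $E$ and $F$ of the
following maps.
\[
E:\quad \frac{x}{3},\ \ \frac{x+6}{9},\ \ \frac{x+8}{9}
\qquad\qquad\qquad
F:\quad \frac{x}{9},\ \ \frac{x+1}{3},\ \ \frac{x+8}{9}
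\]
The set $E$ is the middle-third Cantor set. The two lists have the same ratios,
so permuting pieces gives a bi-Lipschitz bijection from $E$ to $F$. However, no
bi-Lipschitz homeomorphism of $\R$ takes $E$ to $F$. On the other hand, four
increasing maps whose ratios from left to right are
$\frac1{27},\frac19,\frac1{27},\frac13$ generate a set that is ambiently
equivalent to $E$ (Example~\ref{ex:dyadic}).

Our starting point is the analysis of Lipschitz robustness of transducers by
Henzinger, Otop and Samanta \cite{HOS14}. They observe that when a bounded buffer
suffices to keep the input and output of a transducer aligned, its Lipschitz
property can be read off a weighted automaton that charges the output against
the input. In our problem the transducer is unknown. We show that every
equivalence is computed, on some piece, by a transducer whose buffer stores the
relative position of two overlapping intervals. Any given candidate can be
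tested on its cycles. The difficulty is to know when to stop trying candidates.

We bound the buffer by showing that two nearly equal buffer contents produce a
local symmetry, close to the identity, of one of the two sets. If the ratios are
incommensurable, the symmetry preserves a nowhere smooth function, and we can
compute how close to the identity it may be. If the ratios are commensurable, a
Galois conjugate of the growth rate provides such a function, unless the growth
rate is a Pisot number. In the Pisot case, arbitrarily small symmetries can
occur. We detect them with finite automata and show that they force an
arithmetic structure, for which equivalence is a question about ideals and units
in a number field.

The paper proceeds as follows. Sec.~\ref{sec:prelim} fixes notation, and
Sec.~\ref{sec:problem} states the problem and the main theorem.
Sec.~\ref{sec:match} reduces equivalence to a finite search, given a lower bound
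on the distance between buffer contents. Sec.~\ref{sec:profile} computes this
bound outside the Pisot case, which is the subject of Sec.~\ref{sec:pisot}.
We discuss earlier work in Sec.~\ref{sec:related} and remaining questions in
Sec.~\ref{sec:conclusion}. All proofs omitted from the text are in the appendix.

\section{Preliminaries}\label{sec:prelim}

In this section, we introduce a symbolic model of Cantor sets on the line and
list the known results that we use. We write $a\asymp b$ if $a/b$ is bounded
above and below by positive constants. For linearly ordered metric spaces, we
write $U\approx W$ if there is an increasing bi-Lipschitz bijection from $U$ to
$W$. The length of a real interval $T$ is $|T|$, and for an affine map $g$ we put
$\|g\|=\max_{x\in[0,1]}|g(x)|$.
\medskip

\noindent{\bf Ordered systems.}
An \emph{ordered system} $\sys$ is a finite strongly connected directed
multigraph in which every vertex has at least two outgoing edges, the edges
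leaving each vertex are linearly ordered, and each edge $e$ has a real algebraic
\emph{ratio} $r_e\in(0,1)$. For a finite path $w$, we denote its first vertex by
$o(w)$, its last vertex by $t(w)$, and the product of its ratios by $r_w$.
A \emph{cycle} is a nonempty closed path.

The space $X_v$ consists of the infinite paths from $v$, ordered
lexicographically. Two distinct paths with longest common prefix $w$ are at
distance $r_w$. The \emph{cylinder} $[w]$ is the set of paths with prefix $w$.
A \emph{jump} is a pair of points that are adjacent in the order, and its
\emph{size} is their distance. The distance between any two points is the
largest size of a jump between them. Hence, an increasing bijection between
clopen intervals is bi-Lipschitz iff it changes the sizes of jumps by bounded
factors.
\medskip

\noindent{\bf Tiles and cut points.}
Let $s>0$ be the number for which the matrix
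$\big(\sum_{e:u\to v}r_e^s\big)_{u,v}$ has spectral radius $1$, and let $\xi$ be
a positive right eigenvector. Put
\[
p_w=r_w^s\,\xi_{t(w)}/\xi_{o(w)}.
\]
The numbers $p_e$ are computable, and they sum to $1$ over the edges leaving a
vertex. They define a probability measure $\mu$ on each $X_v$ by $\mu[w]=p_w$.

Let $S_e(x)=p_ex+\sum_{e'<e}p_{e'}$, and let
$S_w=S_{e_1}\circ\dots\circ S_{e_k}$ for $w=e_1\dots e_k$. For a fixed root $v$,
the intervals $S_w([0,1])$ with $o(w)=v$ are the \emph{tiles}, and $k$ is the
\emph{depth} of the tile. Tiles of equal depth cover $[0,1]$ with disjoint
interiors. The endpoints of tiles that lie in $(0,1)$ are the \emph{cut points}.
They form a dense set $C_v$. The \emph{scale} $\scl(z)$ of a cut point $z$ is the
length of the smallest tile that has $z$ in its interior.

The map $\pi(x)=\mu\{y:y<x\}$ sends $X_v$ onto $[0,1]$ and sends cylinders onto
tiles. It is injective, except that it collapses each jump to a cut point $z$.
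The size of that jump is $\asymp\scl(z)^{1/s}$.
\medskip

\noindent{\bf Known results.}
A \emph{Pisot number} is a real algebraic integer $\lambda>1$ whose other
conjugates have modulus less than $1$. This includes the integers $\lambda\ge2$.
A relation on finite words is \emph{automatic} if the convolutions of its tuples
form a regular language.

\begin{lemma}\label{lem:known}
\begin{enumerate}[(1)]
\item Every nonempty clopen subset of $X_v$ has Hausdorff dimension $s$
\cite{MW88}.
\item The monadic second-order theory of $(\mathbb{N},<)$ is decidable
\cite{Buchi62}. Relations that are first-order definable from automatic
relations are effectively automatic \cite{KN95}.
\item The lattice of multiplicative relations among given nonzero algebraic
numbers is computable \cite{Masser88,Ge93}.
\item In a ring of $S$-integers of a number field, one can compute generators of
the unit group, decide whether a fractional ideal is principal, and find a
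generator if it is \cite{Cohen00}.
\end{enumerate}
\end{lemma}

\section{Problem Definition}\label{sec:problem}

A \emph{self-similar Cantor set} is a nonempty compact set $E\subseteq\R$ that is
the disjoint union of $f_1(E),\dots,f_m(E)$, where $m\ge2$ and
$f_i(x)=\rho_ix+b_i$ with $0<|\rho_i|<1$. It is given by the real algebraic
numbers $\rho_i,b_i$. The maps may reverse orientation, and the convex hulls of
the sets $f_i(E)$ may overlap.

\begin{definition}[Ambient Equivalence]
Sets $E,F\subseteq\R$ are ambiently equivalent if $F=f(E)$ for a bi-Lipschitz
homeomorphism $f$ of $\R$.
\end{definition}

\begin{definition}[Equivalence of Ordered Systems]
Ordered systems $\sys$ and $\sys'$ are equivalent, written $\sys\approx\sys'$, if
$U\approx U'$ for some nonempty clopen sets $U\subseteq X_v$ and
$U'\subseteq X'_{v'}$.
\end{definition}

Here and below, primes mark objects that belong to $\sys'$. The second
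definition is local, but it captures the first.

\begin{restatable}{proposition}{Reduction}\label{prop:reduction}
From a self-similar Cantor set $E$ one can compute an ordered system $\sys_E$,
such that $E$ and $F$ are ambiently equivalent iff $\sys_E\approx\sys_F$ or
$\sys_E\approx\sys_{-F}$.
\end{restatable}

The rest of the paper proves the following theorem.

\begin{theorem}\label{thm:main}
Equivalence of ordered systems is decidable. Consequently, ambient equivalence
of self-similar Cantor sets is decidable.
\end{theorem}

\section{Synchronized Matchings}\label{sec:match}

In this section, we describe the transducers that witness equivalence and give a
condition under which their size can be bounded. We fix $\sys$ and $\sys'$, and a
positive rational lower bound $p$ on all the numbers $p_e$ and $p'_e$.

\begin{definition}[Matching]
Consider a finite transducer with one initial state, in which every state is
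labelled by a vertex of $\sys$ and a vertex of $\sys'$ and has a nonempty,
linearly ordered set of outgoing transitions. Each transition either reads one
edge of $\sys$ or writes one edge of $\sys'$. It moves the corresponding label
along that edge and keeps the other label. The transducer is a matching if the
following hold.
\begin{enumerate}[(M1)]
\item On every cycle, the path read and the path written have equal ratios.
\item For transitions $i<j$ leaving the same state, the input of every infinite
run starting with $i$ is smaller than the input of every infinite run starting
with $j$. The same holds for outputs.
\item The inputs of the infinite runs from the initial state form an open set,
and so do the outputs.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:matching}
It is decidable whether a transducer is a matching. If a matching exists, then
$\sys\approx\sys'$.
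\end{proposition}

\begin{proof}
Give weight $r_e$ to a transition that reads $e$ and weight $1/r'_e$ to one that
writes $e$. Condition (M1) says that the weights multiply to $1$ on every simple
cycle, which we can check. Conditions (M2) and (M3) are expressible in monadic
second-order logic.

In a matching, deleting cycles shows that the weights of finite runs form a
finite set. So a run that reads $w$ and writes $w'$ has $r_w\asymp r'_{w'}$.
In particular, infinite runs have infinite inputs and outputs. By (M2) and (M3),
the matching computes an increasing bijection between two sets that are compact
and open. Suppose that two runs part after reading $w$ and writing $w'$.
By (M2), their remaining inputs lie in two disjoint compact sets from a fixed
finite family. So their inputs are at distance $\asymp r_w$. Likewise, their
outputs are at distance $\asymp r'_{w'}$. Thus the bijection is bi-Lipschitz.
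\qed
\end{proof}

To construct matchings, we pass to the tiles.

\begin{definition}[Alignment]
An alignment with roots $v,v'$ is an increasing affine bijection $A(x)=cx+a$
between nonempty open intervals $J,J'\subseteq(0,1)$ such that
$A(C_v\cap J)=C'_{v'}\cap J'$ and, for some $L\ge1$,
\[
L^{-1}\le\frac{\scl'(Az)}{c\cdot\scl(z)}\le L
\qquad\text{for all } z\in C_v\cap J .
\]
We then say that its distortion is at most $L$.
\end{definition}

The next lemma is the measure-linearity principle of Cooper and Pignataro
\cite{CP88}, stated for ordered systems.

\begin{restatable}{lemma}{Linear}\label{lem:linear}
Let $f$ be an increasing bi-Lipschitz bijection between nonempty clopen subsets
of $X_v$ and $X'_{v'}$. Then $s=s'$, and on some cylinder $f$ multiplies the
measures of all clopen sets by one constant. Moreover, $\sys\approx\sys'$ iff
$s=s'$ and an alignment exists.
\end{restatable}

\begin{example}\label{ex:dyadic}
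The sets in Sec.~\ref{sec:intro} have $s=\log2/\log3$ and are described by
systems with one vertex. Using the usual two maps for $E$, we find that its cut
points are the dyadic rationals, and that a point with denominator $2^k$ has
scale $2^{1-k}$. The tiles of $F$ split in the proportions
$\frac14,\frac12,\frac14$, so the midpoint of a tile is never a cut point.
Affine maps preserve midpoints, and the dyadic rationals are closed under taking
them. So there is no alignment. As $F$ is symmetric, $E$ and $F$ are not
ambiently equivalent.

For the third set, the proportions are $\frac18,\frac14,\frac18,\frac12$.
Passing to a subtile replaces the coordinate $x$ by $8x$, $4x-\frac12$, $8x-3$ or
$2x-1$. Each step divides a large dyadic denominator by the factor by which the
tile shrinks, and the coordinate $\frac14$ leads to the cut point $\frac12$.
So the cut points are again the dyadic rationals, with scales $\asymp2^{-k}$.
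The identity is an alignment with $E$.
\end{example}

\noindent{\bf The buffer.}
Given an alignment $A$, we pull the tiles, cut points and scales of $\sys'$ back
by $A^{-1}$, so that both families of tiles cover $J$. An \emph{overlap} is a pair
of tiles $T=S_w([0,1])$ and $T'=A^{-1}S'_{w'}([0,1])$ that lie in $J$ and have a
common interior point. Its \emph{type} is
\[
(t(w),\,t(w'),\,g),\qquad\text{where } g=S_w^{-1}\circ A^{-1}\circ S'_{w'} .
\]
In the coordinate of $T$, the common interior is $O_g=(0,1)\cap g((0,1))$.
The overlap is \emph{$b$-balanced} if $b^{-1}\le|T|/|T'|\le b$. Types are the
buffer contents of our transducers.

\begin{lemma}\label{lem:buffer}
From $L$ and $b$ one can compute $N(L,b)$ such that, in every alignment of
distortion at most $L$, the $b$-balanced overlaps have at most $N(L,b)$ types.
If such an alignment exists and $s=s'$, then there is a matching with at most
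$N(L,1/p)$ states.
\end{lemma}

\begin{proof}
Let $z$ be an endpoint of $T$ that is interior to $T'$. Then $\scl(z)\ge|T|$, so
$z$ is a cut point of $\sys'$ with $\scl'(z)\ge|T'|/(bL)$. The same holds with
the roles exchanged. Hence, in the coordinate of either tile, each endpoint of
$T\cap T'$ is $0$, $1$, or a cut point of scale at least $1/(bL)$. The number of
such points has a computable bound. The coordinates of the two endpoints in both
tiles determine $g$, which proves the first claim.

For the second claim, take the types of $(1/p)$-balanced overlaps as states, and
any one of them as the initial state. If $|T|\ge|T'|$, there is one transition
for each child of $T$ that meets the interior of $T'$. It reads the corresponding
edge and replaces $T$ by that child. If $|T|<|T'|$, we subdivide $T'$ in the same
way and write the edge. Transitions are ordered from left to right. They depend
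only on the type, and they lead to $(1/p)$-balanced overlaps.

A cycle that reads $w$ and writes $w'$ restores $|T|/|T'|$ and both vertices.
So $r_w^s=p_w=p'_{w'}=(r'_{w'})^s$, which is (M1). For a state $(u,u',g)$,
consider the paths in $X_u$ all of whose tiles meet $O_g$. They form a clopen
interval, because the endpoints of $O_g$ are endpoints of tiles. The transitions
split this interval, in order, into the corresponding intervals of the successor
states, each prefixed by the edge read, if any. So this interval is exactly the
set of inputs from that state. The same argument applies to outputs, and (M2)
and (M3) follow.
\qed
\end{proof}

Thus, a bound on the distortion gives a bound on the buffer. We need a converse
that involves only overlaps with a large common part. An overlap is \emph{tight}
if it is $(2/p)$-balanced and one of its tiles contains the other.

\begin{lemma}\label{lem:pump}
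If the tight overlaps of an alignment have at most $n$ types, then its
restriction to some subinterval has distortion at most $p^{-2n-1}$.
\end{lemma}

\begin{proof}
Restrict to the common interior of some overlap, and let $z$ be a cut point
there. Let $T'$ be the smallest tile of $\sys'$ with $z$ in its interior. Then
$T'\subseteq J$, and $z$ is at distance at least $p|T'|$ from both ends of $T'$.
Let $T_0\supset\dots\supset T_k$ be the tiles of $\sys$ that have $z$ in their
interior and have length at most $p|T'|$. If there are none, then
$\scl(z)>p|T'|$. Otherwise they all lie in $T'$, and $|T_0|>p^2|T'|$.

The point $z$ splits $T_j$ into two parts. Let $T'_j$ be the largest tile of
$\sys'$ that has $z$ as an endpoint and lies in the longer part. Then
$|T'_j|\ge p|T_j|/2$, so $(T_j,T'_j)$ is tight. Its type, together with the side
of $z$ on which $T'_j$ lies, determines the last vertex of $T_j$ and the
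coordinate of $z$ in $T_j$. If these agreed for two indices, then repeating the
path between the two tiles would give arbitrarily small tiles with $z$ in their
interior. This is impossible for a cut point. Hence $k+1\le2n$, and
$\scl(z)=|T_k|\ge p^{2n+1}\scl'(z)$. The opposite inequality is symmetric.
\qed
\end{proof}

\begin{definition}[Separation Constant]
An alignment is $\varepsilon$-separated if
$\|g_2\circ g_1^{-1}-\id\|>\varepsilon$ for all distinct types $(u,u',g_1)$ and
$(u,u',g_2)$ of tight overlaps. A rational $\varepsilon>0$ is a separation
constant for $\sys,\sys'$ if $\sys\approx\sys'$ implies the existence of an
$\varepsilon$-separated alignment.
\end{definition}

\begin{theorem}\label{thm:search}
Given a separation constant, one can compute $N$ such that $\sys\approx\sys'$ iff
there is a matching with at most $N$ states. In particular, one can then decide
whether $\sys\approx\sys'$.
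\end{theorem}

\begin{proof}
In a tight type, the slope of $g$ lies in $[p/2,2/p]$ and $|g(0)|\le2/p$.
A sufficiently fine grid on this rectangle gives a computable bound $n$ on the
number of tight types in an $\varepsilon$-separated alignment. Take
$N=N(p^{-2n-1},1/p)$, and apply Lemmas~\ref{lem:linear}, \ref{lem:buffer}
and~\ref{lem:pump} and Proposition~\ref{prop:matching}. By (M2), a matching has no
duplicate transitions, so there are finitely many candidates to test.
\qed
\end{proof}

To compute separation constants, we use a fixed finite family of test intervals.
Fix an integer $q\ge12/p$. A \emph{cell} is an interval $B=(i/q,(i+1)/q)$ with
$1\le i\le q-2$, and $kB$ denotes the concentric interval that is $k$ times as
long. For tight types $(u,u',g_1)$ and $(u,u',g_2)$, and for
$h=g_2\circ g_1^{-1}$, we have
\begin{equation}\label{eq:cell}
\|h-\id\|<1/q\ \Rightarrow\
3B\subseteq O_{g_1}\text{ and }h(3B)\subseteq O_{g_2}\text{ for some cell }B.
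\end{equation}
Indeed, $|O_{g_1}|\ge p/2\ge6/q$, so $O_{g_1}$ contains $5B$ for some cell $B$.
Then $h(3B)$ lies both in $5B\subseteq(0,1)$ and in $g_2((0,1))$.

\section{Systems with a Profile}\label{sec:profile}

In this section, we obtain separation constants from irregular functions that
alignments must preserve. We write $H\doteq H'$ if $H-H'$ is affine on the
interval under consideration.

\begin{definition}[Profile]
A profile of $\sys$ is a family of computable continuous functions
$H_v:[0,1]\to\C$ such that $H_{o(e)}\circ S_e\doteq\kappa_eH_{t(e)}$ for every
edge $e$, with constants $\kappa_e\ne0$. It is rough if no $H_v$ is of class $C^2$
on any interval. Profiles $H$ of $\sys$ and $H'$ of $\sys'$ are linked if
$\sys\approx\sys'$ implies that some alignment $A$, with roots $v,v'$, satisfies
$H'_{v'}\circ A\doteq\kappa H_v$ for some $\kappa\ne0$.
\end{definition}

Every interval contains tiles ending at every vertex. So if a profile is not
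rough, then all its functions are $C^2$ on the whole of $[0,1]$.

We call an increasing affine map $h$ a \emph{symmetry} of $H_v$ on an interval $I$
if $h(I)\subseteq[0,1]$ and, on $I$, the function $H_v\circ h$ is a linear
combination of $1$, $x$ and $H_v$.

\begin{lemma}\label{lem:isolated}
Given a rough profile, one can compute $\varepsilon>0$ such that, for all
vertices $v$ and cells $B$, no symmetry $h$ of $H_v$ on $3B$ has
$0<\|h-\id\|\le\varepsilon$.
\end{lemma}

\begin{proof}
Fix $v$ and $B$. Every increasing affine map is the time-one map $\exp Z$ of a
unique affine vector field $Z$, and this correspondence is computable in both
directions. So it suffices to bound $\|Z\|$ from below. We consider only numbers
$\eta=2^{-i}$ so small that $\|Z\|\le2\eta$ implies $\|\exp Z-\id\|<1/q$.

Suppose that $\exp Z$ is a symmetry on $3B$ and $0<\|Z\|\le\eta$. As long as
$k\|Z\|\le2\eta$, the first $k$ iterates of a point of $B$ stay in $3B$, so
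$\exp(kZ)$ is a symmetry on $B$. Hence some vector field in the compact set
$K_\eta=\{Z:\eta\le\|Z\|\le2\eta\}$ gives a symmetry on $B$.

The functions $1,x,H_v$ are linearly independent on $B$. So $\exp Z$ is a symmetry
on $B$ iff the Gram determinant of $1,x,H_v,H_v\circ\exp Z$ in $L^2(B)$ vanishes.
This determinant is a nonnegative computable function of $Z$, and its minimum on
$K_\eta$ is a computable real. We approximate these minima for all $\eta$ in
parallel until one is found to be positive. That $\eta$ is the required bound.

It remains to show that the search ends. Otherwise, there are symmetries
$\exp Z_i$ on $B$ with $0\ne Z_i\to0$. Passing to a subsequence, we may assume that
$Z_i/\|Z_i\|\to Z$. Choose a closed interval $I\subseteq B$ on which $Z$ does not
vanish, and let $W$ be the span of $1,x,H_v$ on $I$. For all small $t\ge0$,
suitable powers of $\exp Z_i$ are symmetries on $I$ and converge to $\exp(tZ)$.
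As $W$ is closed, $H_v\circ\exp(tZ)\in W$. Average these functions over $t$
against smooth bump functions supported closer and closer to $0$. The averages
lie in $W$ and converge uniformly to $H_v$. They are smooth, since they are
convolutions in a coordinate in which $Z$ is constant. The smooth functions in
the finite-dimensional space $W$ form a closed subspace. So $H_v$ is smooth on
$I$, a contradiction.
\qed
\end{proof}

\begin{theorem}\label{thm:profile}
If $\sys$ has a given rough profile that is linked to a profile of $\sys'$, then a
separation constant is computable.
\end{theorem}

\begin{proof}
Take $\varepsilon<1/q$ as in Lemma~\ref{lem:isolated}, and an alignment with
$H'_{v'}\circ A\doteq\kappa H_v$. For every type $(u,u',g)$, the defining
relations of the two profiles give $H'_{u'}\doteq\kappa_g\,H_u\circ g$ on
$g^{-1}(O_g)$, with $\kappa_g\ne0$. Suppose that two tight types with the same
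vertices have $\|h-\id\|\le\varepsilon$, where $h=g_2\circ g_1^{-1}$. For the cell
$B$ in \eqref{eq:cell}, we get $\kappa_{g_2}H_u\circ h\doteq\kappa_{g_1}H_u$ on
$3B$. So $h$ is a symmetry, and $h=\id$.
\qed
\end{proof}

\subsection{Incommensurable Ratios}

A system is \emph{commensurable} if the ratios of its cycles generate a cyclic
group. Simple cycles generate this group, so the property is decidable by
Lemma~\ref{lem:known}(3).

Let $G$ be the group generated by all edge ratios of $\sys$ and $\sys'$. We
compute a basis of $G$, approximate $-\log$ on this basis by rationals, and clear
denominators. This yields a homomorphism $\ell:G\to\Z$ that is positive on all
edge ratios.

\begin{proposition}\label{prop:incomm}
If $\sys$ is not commensurable, then one can compute a rough profile of $\sys$
that is linked to a profile of $\sys'$.
\end{proposition}

\begin{proof}
Deform both systems by replacing every ratio $r$ with $2^{-\ell(r)}$, and mark the
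deformed objects with a tilde. The maps $\pi$ and $\tilde\pi$ collapse the same
jumps. So $H_v\circ\pi=\tilde\pi$ defines a homeomorphism $H_v$ of $[0,1]$. It maps
tiles to the corresponding deformed tiles, so it is computable, and
$H_{o(e)}\circ S_e\doteq\tilde p_eH_{t(e)}$. Define $H'$ in the same way.

Suppose that $H$ is not rough, so that every $H_v$ is Lipschitz. The powers of a
cycle $w$ then show that $\tilde p_w\le p_w$. Both sides sum to $1$ over the
first-return cycles at any vertex. So $\tilde p_w=p_w$ for all cycles, that is,
$r_w^s=2^{-\tilde s\ell(r_w)}$. This makes $\sys$ commensurable, a contradiction.

Now let $\sys\approx\sys'$. By Lemma~\ref{lem:linear}, $s=s'$ and there is an
alignment $A$, say of distortion at most $L$. Let $z$ be a cut point in the common
interior of a fixed overlap. The smallest tiles of the two systems with $z$ in
their interior form an $L$-balanced overlap, with paths $w$ and $w'$.
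By Lemma~\ref{lem:buffer}, $p_w/p'_{w'}$ takes finitely many values as $z$ varies.
Then so does $r_w/r'_{w'}$, and therefore so does $\tilde r_w/\tilde r'_{w'}$.
Hence the increasing bijection that $A$ induces over this overlap is also
bi-Lipschitz for the deformed metrics. By Lemma~\ref{lem:linear}, it multiplies
the deformed measure by a constant $\kappa$ on some cylinder. On the
corresponding tile, $H'_{v'}\circ A\doteq\kappa H_v$.
\qed
\end{proof}

\subsection{Commensurable Ratios}

We call a pair of systems \emph{uniform} if all edges of both have the same ratio,
all entries of both adjacency matrices are at least $2$, and the two matrices
have the same spectral radius $\lambda$.

\begin{restatable}{lemma}{Uniform}\label{lem:uniform}
Given two commensurable systems, one can either establish that they are not
equivalent, or compute a uniform pair that is equivalent iff they are.
\end{restatable}

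For a uniform pair, we choose $\xi$ and $\xi'$ with entries in $K=\Q(\lambda)$.
With $d(e)=\sum_{e'<e}\xi_{t(e')}$, a path $w=e_1\dots e_k$ from $v$ has
\begin{equation}\label{eq:digits}
p_w=\lambda^{-k}\xi_{t(w)}/\xi_v,
\qquad
S_w(0)=\xi_v^{-1}\sum_{j=1}^k\lambda^{-j}d(e_j).
\end{equation}
So cut points lie in $K$, and so do the coefficients of every alignment. We may
therefore apply a field embedding to them. If this embedding does not send
$\lambda$ into the open unit disc, then integrating the conjugates of the tile
endpoints produces a profile.

\begin{restatable}{proposition}{NonPisot}\label{prop:nonpisot}
For a uniform pair in which $\lambda$ is not a Pisot number, one can compute a
rough profile of $\sys$ that is linked to a profile of $\sys'$.
\end{restatable}

\section{Pisot Systems}\label{sec:pisot}

Let $\sys,\sys'$ be a uniform pair in which $\lambda$ is a Pisot number. In this
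section, the set of cut points takes the place of the profile. A \emph{period} of
$C_v$ on a cell $B$ is a number $\delta\in(0,1/q)$ such that
\[
x\in C_v\iff x+\delta\in C_v\qquad\text{for all }x\in B.
\]
Periods can be arbitrarily small, as the dyadic rationals show.

\begin{definition}[Arithmetic System]
The system $\sys$ is arithmetic if some $C_v$ has arbitrarily small periods on
some cell.
\end{definition}

Let $\ring=\ring_K[1/\lambda]$, where $\ring_K$ is the ring of integers of $K$.
A \emph{pattern} is a nonempty finite union of cosets, in $K$, of a nonzero
fractional ideal of $\ring$. Every such ideal is dense in $\R$. A pattern $\Pi$ is
a \emph{pattern of} $\sys$ if $C_v\cap B=\Pi\cap B$ for some vertex $v$ and cell
$B$.

\begin{restatable}{lemma}{Dichotomy}\label{lem:dichotomy}
It is decidable whether $\sys$ is arithmetic. If it is not, one can compute a
positive lower bound on all periods. If it is, one can compute a pattern of
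$\sys$.
\end{restatable}

\begin{proposition}\label{prop:nonarith}
If $\sys$ is not arithmetic, then a separation constant is computable.
\end{proposition}

\begin{proof}
Choose $\varepsilon$ smaller than $1/q$, than $(1-\lambda^{-1})/2$, and than all
periods. In any alignment, consider tight types $(u,u',g_1)$ and $(u,u',g_2)$ such
that $h=g_2\circ g_1^{-1}$ has $\|h-\id\|\le\varepsilon$. By \eqref{eq:digits}, the
slope of $h$ is an integer power of $\lambda$. It is within $2\varepsilon$ of $1$,
so $h(x)=x+\delta$. Exchanging the types if necessary, we have $\delta\ge0$.
On $O_{g_i}$, the sets $C_u$ and $g_i(C'_{u'})$ coincide. By \eqref{eq:cell}, a
positive $\delta$ would be a period of $C_u$. Hence $\delta=0$.
\qed
\end{proof}

For arithmetic systems, we classify directly instead of searching for a matching.

\begin{theorem}\label{thm:arith}
Let $\Pi$ and $\Pi'$ be patterns of $\sys$ and $\sys'$. Then $\sys\approx\sys'$ iff
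$\Pi'=c\Pi+a$ for some $c,a\in K$ with $c>0$. This condition is decidable.
\end{theorem}

\begin{proof}
Let $C_v\cap B=\Pi\cap B$ and $C'_{v'}\cap B'=\Pi'\cap B'$.

Suppose that there is an alignment $A$. Its domain contains a tile $S_w([0,1])$
with $t(w)=v$, and $AS_w(B)$ contains a tile $S'_{w'}([0,1])$ with $t(w')=v'$. The
map $A_1=(S'_{w'})^{-1}\circ A\circ S_w$ has coefficients in $K$, and the patterns
$A_1(\Pi)$ and $\Pi'$ agree on $B'$. Both are invariant under translation by a
common nonzero fractional ideal. This ideal is dense, so the patterns are equal.

Conversely, let $A(x)=cx+a$ map $\Pi$ onto $\Pi'$. Composing with a translation
that preserves $\Pi'$, we may assume that $J=B\cap A^{-1}(B')$ is nonempty. On
$J$, the map $A$ matches the cut points, and we must bound its distortion.
Let $z\in J$ be such that $Az$ is an endpoint of a tile of depth $k$. For $j\ge k$,
let $z_j$ be the left endpoint of a tile of $\sys$ of depth $j$ containing $z$.
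By \eqref{eq:digits} and the Pisot property, the numbers $\lambda^jAz$,
$\lambda^ja$ and $\lambda^jz_j$ lie in $\frac1m\ring_K$ for a fixed integer $m$,
and they are bounded in every embedding of $K$ other than the identity. After
enlarging $m$, the same holds for $y_j=\lambda^j(z-z_j)$, which is also bounded in
the identity embedding. Hence the $y_j$ lie in a finite set that does not depend
on $z$ or $k$. As long as $z$ is interior to its tile, the pair consisting of
$y_j$ and the last vertex of that tile cannot repeat, since $z$ is a cut point.
So $z$ is an endpoint at depth $k+O(1)$. The same argument applies to $A^{-1}$.
Thus $A$ is an alignment, and $\sys\approx\sys'$ by Lemma~\ref{lem:linear}.

To decide the condition, translate both patterns so that they contain $0$, and
let $\mathfrak i$ and $\mathfrak i'$ be the fractional ideals that they generate.
Any solution has $c\,\mathfrak i=\mathfrak i'$ and $a\in\mathfrak i'$. If
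$\mathfrak i'\mathfrak i^{-1}$ is not principal, there is no solution. Otherwise,
we multiply $\Pi$ by a positive generator, so that $\mathfrak i=\mathfrak i'$ and
$c$ must be a positive unit. Compute an integer $n\ge1$ such that both patterns
are unions of cosets of $n\mathfrak i$. The condition now depends only on the
class of $a$ in the finite group $\mathfrak i/n\mathfrak i$ and on the permutation
of this group induced by $c$. By Lemma~\ref{lem:known}(4), we can list all these
permutations and test them.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
If one of the systems is not commensurable, call it $\sys$ and apply
Proposition~\ref{prop:incomm} and Theorems~\ref{thm:profile}
and~\ref{thm:search}. Otherwise, Lemma~\ref{lem:uniform} either answers the
question or gives a uniform pair. If $\lambda$ is not a Pisot number, apply
Proposition~\ref{prop:nonpisot} and the same two theorems. If $\lambda$ is a Pisot
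number, apply Lemma~\ref{lem:dichotomy} to both systems. If one of them is not
arithmetic, call it $\sys$ and use Proposition~\ref{prop:nonarith} and
Theorem~\ref{thm:search}. If both are arithmetic, use Theorem~\ref{thm:arith}.
The statement about Cantor sets follows from Proposition~\ref{prop:reduction}.
\qed
\end{proof}

\section{Related Work}\label{sec:related}

The closest earlier work is that of Cooper and Pignataro \cite{CP88}. Measure
linearity (Lemma~\ref{lem:linear}) is theirs, as is the idea of absorbing finitely
many copies of a Cantor set into one, which underlies
Proposition~\ref{prop:reduction}. Our proof of Lemma~\ref{lem:linear} follows the
presentation in \cite{RRW13}, which uses a finiteness lemma from \cite{FM92}.

For bijections that need not be monotone, Falconer and Marsh \cite{FM92} found
algebraic necessary conditions. Complete criteria are known for two-map systems
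and for certain systems of full rank \cite{RRW12}, for commensurable ratios
\cite{XX13}, and for coplanar ratios \cite{RZ14}. Ideal classes appear as
Lipschitz invariants in \cite{XX13}. Xi \cite{Xi10} characterized equivalence by
the existence of a common graph-directed structure. This is the unordered
counterpart of a matching, and it comes without a bound on its size. Recent
papers study Lipschitz surjections \cite{RX25,Gaspar26}. Criteria in terms of the
ratios alone cannot decide ambient equivalence, as Example~\ref{ex:dyadic} shows.

From \cite{HOS14} we take the use of a bounded buffer and of a weighted automaton
to certify a Lipschitz property. That paper also computes, for a given
transducer, a constant that suffices if any constant does.
Theorem~\ref{thm:search} is a statement of the same kind for a transducer that is
not given.

Overlap types are a standard tool for self-similar tilings \cite{Solomyak97}.
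Taking conjugates of tile positions goes back to Rauzy \cite{Rauzy82}, and
self-affine functions attached to substitutions were studied by Dumont and Thomas
\cite{DT89}. Lemma~\ref{lem:isolated} is in the spirit of the instability results
for self-similar sets in \cite{EKM10}. The automata for Pisot numeration in the
proof of Lemma~\ref{lem:dichotomy} are due to Frougny \cite{Frougny92}.

\section{Conclusion}\label{sec:conclusion}

We have shown that ambient Lipschitz equivalence of strongly separated
self-similar subsets of the line is decidable. Outside the arithmetic class,
equivalence is witnessed by a transducer of computable size. Within that class,
the pattern of cut points, up to increasing affine maps, decides equivalence.

Two questions remain. We have no complexity bound, because the search in
Lemma~\ref{lem:isolated} ends by compactness. Also, our argument relies on the
order of the line to turn a measure-linear map into an affine one. It therefore
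does not answer the algorithmic question of \cite{RRW13} for bijections that need
not be monotone.

\newpage
\appendix
\section{Proofs}\label{app:proofs}

For compact ordered metric spaces $U$ and $W$, the \emph{concatenation} $UW$ is
their disjoint union, with $U$ before $W$ and with a constant distance between the
two parts that exceeds both diameters. Up to $\approx$, this operation is
associative and is unaffected by rescaling either part.

\begin{lemma}\label{lem:homog}
In a fixed ordered system, all finite concatenations of nonempty clopen subsets
of the spaces $X_u$ are related by $\approx$.
\end{lemma}

\begin{proof}
For a nonempty space $U$, rescaled to have diameter at most $1$, and for
$\theta\in(0,1)$, let $U^\omega_\theta$ consist of copies of $U$ scaled by
$1,\theta,\theta^2,\dots$, in this order, followed by a limit point. The copy
scaled by $\theta^k$ is at distance $\theta^k$ from all later points. Let
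$U^{-\omega}_\theta$ be defined in the same way, with the copies accumulating on
the left. Up to $\approx$, we may detach the largest copy, regroup the terms
periodically, and replace $U$ by an equivalent space.

If $UU\approx U$, these spaces do not depend on $\theta$. Indeed, for
$\tau\le\theta$, merge the copies with $\theta^k\in(\tau^{j+1},\tau^j]$ into one
term. Each term consists of a positive, bounded number of copies, so
$U^\omega_\theta\approx U^\omega_\tau$. In this case we omit the subscript.

Fix a vertex $v$ and let $X=X_v$. By a \emph{copy} of $X$ we now mean a cylinder
whose path ends at $v$. Let $w$ be a cycle at $v$, and let $P$ be the part of $X$
before $[w]$. We claim that $PX\approx X$. This is clear if $P$ is empty.
Otherwise, the part of $X$ before the point $w^\omega$ consists of
$P,wP,w^2P,\dots$, and the distance from $w^kP$ to all later points of $X$ is
$\asymp r_w^k$. Shifting this sequence by one place makes room for the extra $P$.
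Together with the identity on the rest of $X$, this proves the claim.

Next, let $W$ be the part, possibly empty, between two disjoint copies of $X$ in
some $X_u$. By strong connectivity, we may assume that $u=v$. Let $P$ be the part
before the first copy. The claim, applied to each of the two copies, gives
$PX\approx X$ and $(PXW)X\approx X$. Hence
\begin{equation}\label{eq:absorb}
XWX\approx X.
\end{equation}
Fix one such part $W_0$. By \eqref{eq:absorb}, both $U=XW_0$ and $U=W_0X$ satisfy
$UU\approx U$.

Now let $Y$ be a nonempty clopen interval of some $X_u$. Its greatest point is an
eventually periodic path. So a final interval of $Y$, which we may take as small
as we like, starts with a copy of $X$ and is equivalent to $(XW)^\omega_\theta$,
for some $\theta$ and some $W$ as in \eqref{eq:absorb}. We replace every $X$ by
$XW_0X$, regroup, and apply \eqref{eq:absorb} again:
\[
XWXW\cdots\ \approx\ XW_0\,(XWX)W_0\,(XWX)W_0\cdots\ \approx\ (XW_0)^\omega .
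\]
Symmetrically, a small initial interval of $Y$ ends with a copy of $X$ and is
equivalent to $(W_0X)^{-\omega}$. The part $W_1$ between these two intervals
satisfies \eqref{eq:absorb}. Therefore
\[
Y\approx(W_0X)^{-\omega}\,W_0\,(XW_1X)\,W_0\,(XW_0)^\omega
\approx(W_0X)^{-\omega}\,W_0XW_0\,(XW_0)^\omega .
\]
The last space does not depend on $Y$. Since $Y$ splits into two nonempty clopen
intervals, we also have $YY\approx Y$. Every nonempty clopen set is equivalent to
a finite concatenation of clopen intervals, so the lemma follows.
\qed
\end{proof}

\Reduction*

\begin{proof}
Let $\rho=\max_i|\rho_i|$. From approximations of $E$, compute a rational
$\gamma>0$ smaller than all distances between different sets $f_i(E)$. Then
compute rational points marking a finite set of gaps of $E$, which includes every
gap of length at least $\gamma$ and no gap shorter than $\rho\gamma$. These points
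cut $E$ into \emph{pieces}.

A piece $P$ has no gap of length at least $\gamma$, so it lies in a single
$f_i(E)$. The set $f_i^{-1}(P)$ is an interval of $E$ that is bounded on each side
by an end of $E$ or by a gap of length at least $\gamma$. So $P$ is a union of
images $f_i(P')$ of consecutive pieces. We can find these by comparing one point
of each $f_i(P')$ with the marks, none of which lies in $E$.

Take as vertices the pieces with an orientation, using the negative orientation
only if some $\rho_i$ is negative. Each image $f_i(P')\subseteq P$ gives an edge of
ratio $|\rho_i|$ from $P$ to $P'$, which changes the orientation iff $\rho_i<0$.
The edges are ordered by the positions of the images, according to the
orientation of $P$. Every piece contains an image of $E$ under a composition of
the $f_i$, and contains images of both orientations if some $\rho_i$ is negative.
So the graph is strongly connected. Since pieces are infinite, we can bypass the
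vertices with only one outgoing edge, multiplying ratios. The result is $\sys_E$.

The images that make up a piece are disjoint compact sets that follow one another
on the line. So the coding map of a positively oriented piece is increasing and
bi-Lipschitz, and $E$ is equivalent to a concatenation of spaces $X_v$.
By Lemma~\ref{lem:homog}, $\sys_E\approx\sys_F$ implies $E\approx F$. The converse
follows by restricting to a small cylinder. Finally, a homeomorphism of $\R$ is
monotone, and a monotone bi-Lipschitz bijection $E\to F$ extends to one of $\R$ by
affine interpolation on the gaps and by isometries on the two outer rays.
\qed
\end{proof}

\Linear*

\begin{proof}
The equality $s=s'$ follows from Lemma~\ref{lem:known}(1). Consider sufficiently
long paths $w$ such that $[w]$ lies in the domain of $f$. Let $w'$ be the longest
path with $f[w]\subseteq[w']$. Then $r'_{w'}\asymp r_w$. The set $f[w]$, and each
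set $f[we]$, is at distance at least a constant times $r_w$ from its complement.
So there is an $n_0$, independent of $w$, such that these sets are unions of
cylinders $[w'u]$ with $u$ of length $n_0$.

Let $\Delta(w)=\mu'(f[w])/\mu[w]$. It follows that $\Delta$ is bounded and that the
quotients $\Delta(we)/\Delta(w)$ form a finite set. Choose $\eta>0$ such that no
quotient lies in $(1,1+\eta)$, and choose $w_0$ with
$(1+\eta)\Delta(w_0)>\sup\Delta$. Then $\Delta(w_0e)\le\Delta(w_0)$ for all $e$.
Since $\Delta(w_0)=\sum_ep_e\Delta(w_0e)$, equality holds for all $e$.
By induction, $\Delta$ is constant on all extensions of $w_0$. This proves the
first statement.

After extending $w_0$, we may assume that $f[w_0]$ is an interval of $X'_{v'}$.
Then $\pi'\circ f=A\circ\pi$ on $[w_0]$, for an affine map $A$ of slope
$\Delta(w_0)$. The map $f$ matches jumps with jumps of comparable size, so $A$ is
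an alignment on the interior of the tile of $w_0$.

Conversely, let $s=s'$ and let $A$ be an alignment. Between any two cut points in
its domain, $A$ lifts to an increasing bijection of clopen intervals. This
bijection changes the sizes of jumps by bounded factors, so it is bi-Lipschitz.
\qed
\end{proof}

\Uniform*

\begin{proof}
If the systems are equivalent, then a matching exists by Lemmas~\ref{lem:linear}
and~\ref{lem:buffer}. By (M1), some cycle of $\sys$ and some cycle of $\sys'$ then
have equal ratios. So we reject unless the cycle ratios of both systems together
generate a cyclic group. If they do, there is an algebraic $\theta\in(0,1)$ such
that $r=\theta^{\ell(r)}$ for every cycle ratio $r$. Replace each edge ratio $r$ by
$\theta^{\ell(r)}$. A path consists of cycles and a bounded number of other edges,
so the metrics change by bounded factors.

Now subdivide each edge into edges of ratio $\theta$. Choose a large common
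multiple $k$ of the periods of the two graphs. In each graph, keep the vertices
of one cyclic class, and take the paths of length $k$ between them as edges,
ordered lexicographically. All ratios are now $\theta^k$, and for large $k$ all
matrix entries are at least $2$. Each new path space is equivalent to an old one,
so by Lemma~\ref{lem:homog} the answer is unchanged. The two dimensions agree iff
the two spectral radii do, and we reject if they do not.
\qed
\end{proof}

\NonPisot*

\begin{proof}
There is an embedding $y\mapsto y^*$ of $K$ into $\C$, other than the identity,
with $|\lambda^*|\ge1$. The number $\lambda^*$ is another eigenvalue of a positive
matrix of spectral radius $\lambda$, so $|\lambda^*|<\lambda$.
\smallskip

\noindent\emph{Construction.}
Fix a root $v$. For $x\in(0,1)\setminus C_v$, let $e_1(x)e_2(x)\dots$ be the path
over $x$, and let $z_k(x)$ be the left endpoint of its tile of depth $k$. Put
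\[
H_{v,k}(x)=\int_0^xz_k(y)^*\,dy-x\int_0^1z_k(y)^*\,dy .
\]
By \eqref{eq:digits}, $z_k^*-z_{k-1}^*=(\lambda^*)^{-k}d(e_k)^*/\xi_v^*$. Under
Lebesgue measure, the vertices along the path form a Markov chain with positive
transition probabilities. So the mean of $d(e_k)^*$ on every tile of depth
$\lfloor k/2\rfloor$ is exponentially close to one constant $\bar d$. The interval
$[0,x]$ is a union of such tiles and a remainder of exponentially small length.
Hence
\[
\int_0^xd(e_k(y))^*\,dy=x\bar d+O(\alpha^k)
\]
uniformly in $x$, with $\alpha<1$ and with computable constants. Since
$|\lambda^*|\ge1$, we get $H_{v,k}-H_{v,k-1}=O(\alpha^k)$. So $H_{v,k}$ converges
uniformly to a computable function $H_v$.

We have $z_{k+1}(S_ey)=S_e(0)+p_ez_k(y)$, where the right-hand side is taken with
root $t(e)$. In the limit, and by induction on $w$, this gives
\begin{equation}\label{eq:selfaffine}
H_{o(w)}\circ S_w\doteq p_wp_w^*\,H_{t(w)} .
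\end{equation}
Thus $H$ is a profile. Define $H'$ in the same way, using the same embedding.
\smallskip

\noindent\emph{The profile is rough.}
Otherwise, all the $H_u$ are $C^2$ on $[0,1]$. Differentiating
\eqref{eq:selfaffine} twice, we see that the second derivative of $H_{o(w)}$ at
$S_wy$ is $p_w^*/p_w$ times the second derivative of $H_{t(w)}$ at $y$. For $w$ of
length $k$, we have $|p_w^*/p_w|\asymp(\lambda/|\lambda^*|)^k\to\infty$. So all
second derivatives vanish. As $H_v(0)=H_v(1)=0$, we get $H_v=0$. This implies that
the difference between the means of $z_k^*$ on any two fixed intervals tends to
$0$. Now take two edges $e<e'$ from $v$ with the same target. For every $k\ge1$,
the means on their tiles differ by $(S_{e'}(0)-S_e(0))^*\ne0$, a contradiction.
\smallskip

\noindent\emph{The profiles are linked.}
Let $A(x)=cx+a$ be an alignment with roots $v,v'$, and let $I$ be a closed
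interval in its domain. We show that
\[
\Phi(x)=c^{-1}H'_{v'}(Ax)-c^*H_v(x)
\]
is affine on a subinterval of $I$. Restricting $A$ to it then completes the proof.

There is a $b$ such that, for all large $k$ and all $x\in I\setminus C_v$, the tiles
of depth $k$ at $x$ and at $Ax$ form a $b$-balanced overlap.
By Lemma~\ref{lem:buffer}, these overlaps have finitely many types.
By \eqref{eq:digits}, the numbers $\lambda^k\big(z'_k(Ax)-Az_k(x)\big)$ therefore
lie in a finite subset of $K$. Applying the embedding, we obtain
\[
z'_k(Ax)^*-c^*z_k(x)^*=a^*+O(|\lambda^*|^{-k}).
\]
After integration, $\Phi$ is on $I$ a uniform limit of functions, the $k$-th of
which is the sum of an affine function and a function with Lipschitz constant
$O(|\lambda^*|^{-k})$. If $|\lambda^*|>1$, then $\Phi$ is affine on $I$.

If $|\lambda^*|=1$, then $\Phi$ is Lipschitz on $I$. So it is differentiable at
some interior point $x_0$ of $I$ that is not a cut point. Consider the overlap of
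the two tiles of depth $k$ at $x_0$. Let $w$ be its path in $\sys$ and let
$(u,u',g)$ be its type. By \eqref{eq:digits} and \eqref{eq:selfaffine}, we have
\[
\Phi\circ S_w\doteq(\lambda\lambda^*)^{-k}\,\Psi\qquad\text{on }O_g,
\]
where $\Psi$ is a linear combination of $H_u$ and $H'_{u'}\circ g^{-1}$ that
depends only on the type. Differentiability at $x_0$ says that $\Phi\circ S_w$ is
within $o(\lambda^{-k})$ of an affine function. So the uniform distance from $\Psi$
to the affine functions on $O_g$ tends to $0$. There are finitely many types, so
this distance is $0$ for large $k$. Then $\Phi$ is affine on $S_w(O_g)$.
\qed
\end{proof}

\Dichotomy*

\begin{proof}
\noindent\emph{Automata.}
Let $D\subseteq K$ be a finite set of digits containing $0$, and let
$\val(u)=\sum_ju_j\lambda^{-j}$ for a finite word $u$ over $D$. Given $b\in K$, put
$y_0=-b$ and $y_j=\lambda y_{j-1}+u_j$. The numbers $y_j$ lie in $\frac1m\ring_K$
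for a fixed integer $m$. By the Pisot property, they are bounded in all embeddings
other than the identity. So any bounded real interval contains only finitely many
of their possible values, and these lie in a computable finite set. Once $|y_j|$
exceeds $\max_{d\in D}|d|/(\lambda-1)$, the sign of $\val(u)-b$ is that of $y_j$.
Hence a finite automaton determines this sign. Applying this to digitwise sums
and differences, with shorter words padded by zeros, we see that linear equations
and inequalities between values are automatic relations.

By \eqref{eq:digits}, $\xi_vC_v$ is the set of positive values of a regular
language over $D_0=\{d(e)\}_e$. A period $\delta$ of $C_v$ is a difference of two cut
points, so $\xi_v\delta=\val(u)$ for a word $u$ over $D_0-D_0$. Suppose that
$\val(u)<\lambda^{-k}$, and pad $u$ to length at least $k$. Then
$y_k=\lambda^k\val(u_1\dots u_k)$ is bounded independently of $u$ and $k$, so it lies
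in a computable finite set. Let $D$ be the union of this set and $D_0-D_0$. Then
$\val(u)=\val(0^{k-1}y_ku_{k+1}\dots)$. Thus, small periods are represented over
$D$ by words with many leading zeros.

For a vertex $v$ and a cell $B$, let $\mathcal L$ be the set of words $u$ over $D$
such that $\val(u)/\xi_v$ is a period of $C_v$ on $B$. The definition of a period
needs quantifiers over cut points only, so $\mathcal L$ is effectively regular by
Lemma~\ref{lem:known}(2). The same lemma lets us decide whether every positive
value exceeds the value of some word in $\mathcal L$, that is, whether there are
arbitrarily small periods. If this fails for all $v$ and $B$, we test the lower
bounds $2^{-i}$ in turn until one is valid.
\smallskip

\noindent\emph{The pattern.}
Suppose that $C_v$ has arbitrarily small periods on $B$. Then we can find a word in
$\mathcal L$ with more leading zeros than an automaton for $\mathcal L$ has states.
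Pumping these zeros gives $\delta$ and $k\ge1$ such that $\lambda^{-kj}\delta$ is a
period for all $j\ge0$.

Let $R=\Z[\lambda^{-k}]$. Since $\lambda^k$ is an algebraic integer, it lies in $R$.
So $R\delta=R\lambda^{-kj}\delta$ for all $j$, and every element of $R\delta$ is a
signed sum of periods smaller than $|B|/2$. Let $x,x'\in B$ with
$x'-x\in R\delta$. We can order the terms of such a sum so that the walk from $x$
to $x'$ stays in $B$: while terms of both signs remain, step towards the centre of
$B$; after that, the walk is monotone. Hence $x\in C_v$ iff $x'\in C_v$.

Let $\mathfrak i$ be the fractional ideal of $\ring$ generated by $D_0/\xi_v$.
It contains $C_v$. By the Pisot property, only the identity embedding fixes
$\lambda^k$, so $R$ spans $K$ over $\Q$. Also, $\ring=\ring_K\cdot R$, so
$\mathfrak i$ is a finitely generated $R$-module. Clearing denominators, we find
an integer $n\ge1$ with $n\mathfrak i\subseteq R\delta$. The group
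$\mathfrak i/n\mathfrak i$ is finite, and each coset meets $B$. For each coset, we
test whether one of its points in $B$ is a cut point. The union $\Pi$ of the cosets
that pass the test satisfies $C_v\cap B=\Pi\cap B$.
\qed
\end{proof}

\end{document}
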